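\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cD{\mathscr{D}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\def\dbar{\bar\partial}
\def\Top{{\rm Top}}
\def\Tree{{\rm Tree}}
\def\Steep{{\rm Steep}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The endpoint of the Bishop--Jones theorem]{The Endpoint of the Bishop--Jones Theorem and a Traveling Salesman Identity for the Schwarzian}
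\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop and Jones proved in 1994 that if a conformal map $\vp$ of the unit disk satisfies
\[
\int_{\bD}|\vp'|\,|S\vp|^2(1-|z|^2)^3\,dA<\infty,
\]
where $S\vp$ is the Schwarzian derivative, then $\vp'\in H^q$ for every $q<1/2$. We settle the endpoint: the nontangential maximal function of $\vp'$ is in weak $L^{1/2}$, which is best possible. We also give a sharp integral test for the weights that may replace $|\vp'|$ in the hypothesis.

We then determine what the integral measures, which Bishop and Jones had done for quasidisks. For every bounded simply connected domain, the length of the boundary is exactly the sum of two terms. One counts the components of the superlevel sets of the conformal radius. The other is the integral above with an explicit positive weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

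\subsection{Background}

Let $\vp$ be a conformal map of the unit disk $\bD$ onto a domain $\Omega\subseteq\bC$. The size of $\vp'$ near the unit circle $\bT$ tells us how arclength on $\partial\Omega$ compares with harmonic measure. In particular,
\[
\ell(\Omega):=\sup_{r<1}\int_0^{2\pi}|\vp'(re^{i\theta})|\,d\theta
\]
is the length of $\partial\Omega$, with the two sides of a slit counted separately.

Jones' traveling salesman theorem \cite{Jon90} estimates length by a square sum of deviations from straight lines. For conformal maps, the corresponding deviation is the {\it Schwarzian derivative}
\[
S\vp=\Big(\frac{\vp''}{\vp'}\Big)'-\frac12\Big(\frac{\vp''}{\vp'}\Big)^2,
\]
which vanishes identically only for M\"obius transformations.

\begin{definition}
For $p>0$, let
\[
\cA_p(\vp)=|\vp'(0)|^p+\int_\bD|\vp'|^p\,|S\vp|^2(1-|z|^2)^3\,dA .
\]
When $p=1$, the integral depends only on $\Omega$, and we denote it by $\Sigma(\Omega)$. Thus $\cA_1(\vp)=|\vp'(0)|+\Sigma(\Omega)$.
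\end{definition}

Following their work on harmonic measure and arclength \cite{BJ90}, Bishop and Jones proved the theorem below. It is also presented in \cite[Chapter X]{GM05}.

\begin{theorem}[\cite{BJ94}]\label{t:BJ}
Let $\vp:\bD\to\Omega$ be conformal.
\begin{enumerate}
\item For $0<q<1/2$, we have $\|\vp'\|_{H^q}\le C_q\,\cA_1(\vp)$.
\item We have $\cA_1(\vp)\le C\ell(\Omega)$. If $\Omega$ is a quasidisk, the two sides are comparable, with a constant depending on the quasidisk constant.
\end{enumerate}
\end{theorem}

The basic example is $\vp(z)=1/(1-z)$, which maps onto a half-plane. Here $\cA_1(\vp)=1$, while $|\vp'|>\lambda$ on an arc of length about $\lambda^{-1/2}$. So (1) is false for $q=1/2$, and the comparability in (2) is false for general domains.

This leaves two questions. The first is the endpoint problem for (1): is the half-plane the worst case, so that $\vp'$ always lies in weak $L^{1/2}$? The difficulty is that a domain may contain many nearly round bubbles, joined by thin necks, in arbitrarily many generations. The Schwarzian hardly sees the bubbles, and each one contributes to $\vp'$ as a half-plane does. The second question concerns (2): for a general domain, how much of the length does $\Sigma(\Omega)$ account for?

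\subsection{Main Results}

Let $\Gamma(\zeta)$ be the interior of the convex hull of $\zeta\in\bT$ and $\{|z|\le1/2\}$, and set $M\vp'(\zeta)=\sup_{\Gamma(\zeta)}|\vp'|$. We write $|E|$ for the normalized length of $E\subseteq\bT$. Our first theorem answers the first question.

\begin{main}\label{t:weak}
There is an absolute constant $C$ such that, for every conformal map $\vp:\bD\to\bC$ and every $\lambda>0$,
\[
|\{M\vp'>\lambda\}|\le C\Big(\frac{\cA_1(\vp)}{\lambda}\Big)^{1/2}.
\]
\end{main}

This has the following meaning for harmonic measure.

\begin{corollary}\label{c:hm}
Let $\omega$ be harmonic measure for $\Omega=\vp(\bD)$ with pole at $\vp(0)$, and suppose $\cA_1(\vp)<\infty$. For each $0<\tau<1$ there is a curve $\gamma$ of length at most $C\cA_1(\vp)/\tau$ with $\omega(\gamma\cap\partial\Omega)\ge1-\tau$.
\end{corollary}

The half-plane shows that the order $1/\tau$ is optimal.

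The weight $|\vp'|$ in $\cA_1$ is much larger than Theorem \ref{t:weak} requires. The next result locates the threshold.

\begin{main}\label{t:test}
Let $\eta:(0,\infty)\to(0,\infty)$ be nondecreasing, and set
\[
\Sigma_\eta(\vp)=\int_\bD|\vp'|^{1/2}\,\eta(|\vp'|)\,|S\vp|^2(1-|z|^2)^3\,dA .
\]
\begin{enumerate}
\item Suppose $\int_1^\infty\frac{dt}{t\eta(t)}\le1$. Then every conformal map with $|\vp'(0)|\le1$ satisfies
\[
\sup_{\lambda>0}\lambda^{1/2}|\{M\vp'>\lambda\}|\le C\big(1+\Sigma_\eta(\vp)\big),
\]
where $C$ is absolute.
\item Suppose $\int_1^\infty\frac{dt}{t\eta(t)}=\infty$ and $\eta(t)/\sqrt t$ is nonincreasing on $[1,\infty)$. Then there is a conformal map with $\Sigma_\eta(\vp)<\infty$ and
\[
\lim_{\lambda\to\infty}\lambda^{1/2}|\{\zeta\in\bT:|\vp'(\zeta)|>\lambda\}|=\infty .
\]
\end{enumerate}
\end{main}

Given $p>1/2$, take $\eta(t)=t^{p-1/2}/(p-\frac12)$ and multiply $\vp$ by a constant so that $\cA_p(\vp)=1$. After undoing the normalization, part (1) gives
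\[
|\{M\vp'>\lambda\}|\le C\,\frac{2p+1}{2p-1}\Big(\frac{\cA_p(\vp)^{1/p}}{\lambda}\Big)^{1/2}.
\]
Theorem \ref{t:weak} is the case $p=1$. Part (2) with $\eta\equiv1$ shows that no such bound holds for $p=1/2$. For $p<1/2$, see Corollary \ref{c:sub}.

We now turn to the second question. The {\it conformal radius} of $\Omega$ is the function
\[
R(\vp(z))=|\vp'(z)|(1-|z|^2),
\]
which does not depend on the choice of $\vp$. Let $b(t)$ be the number of components of $\Omega_t=\{R>t\}$, and put
\[
\Pi(\Omega)=\int_0^\infty b(t)\,dt .
\]
For a disk this is the radius. When $R$ has finitely many critical points, all nondegenerate, and $\Omega$ is bounded, $\Pi(\Omega)$ is the sum of the local maximum values of $R$ minus the sum of its saddle values. One may think of it as the total radius of the bubbles, corrected for the necks. Finally, for $\rho>0$ let
\begin{equation}\label{e:W}
W(\rho)=\int_0^1\frac{x(1-x)}{(1-x+x\rho)^2}\,dx=\frac{(\rho+1)\log\rho-2(\rho-1)}{(\rho-1)^3},
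\end{equation}
so that $W(1)=1/6$.

\begin{main}\label{t:id}
Let $\vp$ map $\bD$ conformally onto a bounded domain $\Omega$, and let
$\rho=\big|\frac12(1-|z|^2)\frac{\vp''}{\vp'}-\bar z\big|^2$. Then, with infinite values allowed,
\begin{equation}\label{e:id}
\ell(\Omega)=2\pi\,\Pi(\Omega)+\frac12\int_\bD W(\rho)\,|\vp'|\,|S\vp|^2(1-|z|^2)^3\,dA .
\end{equation}
\end{main}

The weight $W(\rho)$ changes the integral only by a bounded factor. This gives a two-sided form of Theorem \ref{t:BJ}(2) with absolute constants and no quasidisk assumption.

\begin{corollary}\label{c:two}
If $\ell(\Omega)<\infty$, then
\[
\tfrac1{58}\,\Sigma(\Omega)\le\ell(\Omega)-2\pi\,\Pi(\Omega)\le C\,\Sigma(\Omega).
\]
A bounded simply connected domain has $\ell(\Omega)<\infty$ if and only if $\Sigma(\Omega)$ and $\Pi(\Omega)$ are both finite. For an arbitrary conformal map $\vp:\bD\to\Omega$, the integral $\Sigma(\Omega)$ is comparable to
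\[
\sup_{r<1}\big[\ell(\vp(r\bD))-2\pi\,\Pi(\vp(r\bD))\big].
\]
\end{corollary}

The closest earlier result to Theorem \ref{t:id} that we know of is the monotonicity theorem of Kulikov \cite{Kul22}, who adapted a method of Nicola and Tilli \cite{NT22} to the superlevel sets of $|f|^p(1-|z|^2)$. His isoperimetric argument, run on each component of $\Omega_t$, leads to the inequality $\ell\ge2\pi\Pi$. Theorem \ref{t:id} computes the remainder.

\subsection{Outline}

Theorem \ref{t:test}(1), and hence Theorem \ref{t:weak}, is proven in Sections \ref{s:I} and \ref{s:II}. As in \cite{BJ94}, we sort Whitney boxes by the sizes of $S\vp$ and $\vp''/\vp'$, and compare $\vp$ with a M\"obius map where the first is small and the second is not. Boxes where $\vp''/\vp'$ is small are handled by a familiar absorption argument; compare \cite{AZ91,PR09}. To reach the endpoint, we use a Riccati equation to show that each stopping-time region contains essentially one approximate pole of $\sqrt{\vp'}$. We then prove that the residues of these poles are summable.

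Section \ref{s:ex} contains the example for Theorem \ref{t:test}(2).

Theorem \ref{t:id} is proven in Section \ref{s:id}, which is independent of Sections \ref{s:I}--\ref{s:ex}. The Schwarzian is essentially the trace-free Hessian of $R$. We find a divergence identity for this Hessian, in the spirit of Obata \cite{Oba71}, and combine it with the total curvature of the level curves. Stern \cite{Ste22} uses the topology of level sets in a similar way in three dimensions.

\section{Preliminaries}

\subsection{Notation}

The symbols $\lec$ and $\sim$ denote inequality and comparability up to constants, which are absolute unless subscripts indicate otherwise. We let $m$ be normalized length on $\bT$, $dA$ be area, and $d(z)=1-|z|$. For a conformal map $\vp$ we abbreviate
\[
N=\vp''/\vp',\qquad S=S\vp=N'-\tfrac12N^2 .
\]
For $v\in C^2(\overline\bD)$ we will use Green's formula in the form
\begin{equation}\label{e:green}
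\int_\bT v\,dm=v(0)+\frac1{2\pi}\int_\bD\Delta v\,\log\frac1{|z|}\,dA .
\end{equation}

\subsection{Conformal Maps}

We need the classical estimates of Koebe, Bieberbach and Kraus (see \cite{Pom92}):
\begin{equation}\label{e:koebe}
\big|\tfrac12(1-|z|^2)N-\bar z\big|\le2,\qquad d\,|N|\le6,\qquad(1-|z|^2)^2|S|\le6,
\end{equation}
and
\begin{equation}\label{e:dist}
\dist(w,\partial\Omega)\le R(w)\le4\dist(w,\partial\Omega).
\end{equation}

For $0<r<1$ let $\vp_r(z)=\vp(rz)/r$. By a change of variables,
\begin{equation}\label{e:dilate}
\cA_p(\vp_r)\le\cA_p(\vp)\quad\text{and}\quad\Sigma_\eta(\vp_r)\le\Sigma_\eta(\vp).
\end{equation}
Also, $M\vp_r'$ increases to $M\vp'$ as $r\to1$. It is therefore enough to prove Theorem \ref{t:test}(1) when
\begin{equation}\label{e:smooth}
\vp\text{ is conformal in a neighborhood of }\overline\bD .
\end{equation}

\subsection{Dyadic Arcs}

Let $\cD$ be the half-open dyadic arcs of $\bT$, including $\bT$ itself. For $I\in\cD$, let $3I$ be the union of $I$ and its neighbors of the same length. Define
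\[
T_I=\{r\zeta:\zeta\in\overline I,\ |I|/2\le1-r\le|I|\}.
\]
Define $T_I^*$ in the same way with $\zeta\in\overline{3I}$, and let $U_I$ be the $|I|/4$-neighborhood of $T_I^*$. The sets $U_I$ have bounded overlap, and $d\sim|I|$ on $U_I$. We attach four numbers to $I$:
\[
f_I=\inf_{U_I}|\vp'|,\quad n_I=|I|\sup_{T_I^*}|N|,\quad s_I=|I|^2\sup_{T_I^*}|S|,\quad a_I=|I|f_I^{1/2}.
\]
By \eqref{e:koebe}, $|\vp'|\sim f_I$ on $U_I$. In particular, $f_I\sim f_J$ and $a_I\sim a_J$ when $J$ is the parent of $I$. The mean value inequality gives
\begin{equation}\label{e:sI}
s_I^2|I|\lec\int_{U_I}|S|^2d^3\,dA .
\end{equation}
Since $|S|\le|N'|+3|N|/d$, the Cauchy estimates give
\begin{equation}\label{e:nI}
(n_I^2+s_I^2)|I|\lec\int_{U_I}|N|^2d\,dA .
\end{equation}

\section{Proof of Theorems \ref{t:weak} and \ref{t:test}(1), Part I}\label{s:I}

Here we reduce the estimate of $M\vp'$ to a sum over thin chains of arcs, and describe $\vp'$ along those chains. We assume \eqref{e:smooth} and fix $0<\ve\le10^{-6}$.

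\begin{definition}
Let
\[
\Top=\{\bT\}\cup\{I\in\cD:s_I\ge\ve\}.
\]
For $Q\in\Top$, let $\Tree(Q)$ consist of the arcs $I\in\cD$ for which $Q$ is the smallest member of $\Top$ containing $I$. An arc $I$ is {\it steep} if $d(z)|N(z)|\ge1/2$ for some $z\in T_I$. Let $\Steep(Q)$ be the set of steep arcs in $\Tree(Q)\setminus\{Q\}$.
\end{definition}

The trees partition $\cD$. By \eqref{e:smooth}, only finitely many arcs are steep.

For $0<q\le1$, call $h:(0,\infty)\to(0,\infty)$ {\it $q$-admissible} if all difference quotients of $x\mapsto\log h(e^x)$ lie in $[q,1]$.

\begin{lemma}\label{l:weighted}
If $h$ is $q$-admissible, then
\[
\int_\bT h(M\vp')\,dm\lec_{q,\ve}h(f_\bT)+\sum_{I\in\cD}h(f_I)s_I^2|I|+\sum_{Q\in\Top}\ \sum_{I\in\Steep(Q)}h(f_I)|I| .
\]
\end{lemma}

\begin{proof}
Let $\Phi_h(t)=\int_0^th(x)\log(t/x)\frac{dx}x$. For $x<t$ we have $(x/t)h(t)\le h(x)\le(x/t)^qh(t)$, so $h\le\Phi_h\le q^{-2}h$. The second derivative of $\Phi_h(e^x)$ is $h(e^x)$, and $\log|\vp'|$ is harmonic with gradient of length $|N|$. Hence
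\begin{equation}\label{e:lap}
\Delta\Phi_h(|\vp'|)=h(|\vp'|)|N|^2 .
\end{equation}
The same remarks apply to the $q/2$-admissible function $\sqrt h$. Thus $\Phi_{\sqrt h}(|\vp'|)$ is subharmonic, and it is dominated by the Poisson integral of its boundary values. The maximal theorem in $L^2$ now gives
\[
\int_\bT h(M\vp')\,dm\lec_q\int_\bT h(|\vp'|)\,dm .
\]
By \eqref{e:green}, \eqref{e:lap} and the inequality $r\log\frac1r\le1-r$, the last integral is at most $q^{-2}h(|\vp'(0)|)+Z$, where
\[
Z=\int_\bT\int_0^1h(|\vp'|)\,|N|^2(1-r)\,dr\,dm<\infty .
\]

Let $F$ be a real Lipschitz function on $[0,1]$. Integration by parts gives $\int F^2(1-r)\,dr=\frac12F(0)^2+\int FF'(1-r)^2dr$, and therefore
\[
\int_0^1F^2(1-r)\,dr\le F(0)^2+\int_0^1(F')^2(1-r)^3\,dr .
\]
We apply this on each radius to $F=h(|\vp'|)^{1/2}|N|$, for which
\[
|F'|\le h(|\vp'|)^{1/2}\big(|N'|+\tfrac12|N|^2\big)\le h(|\vp'|)^{1/2}\big(|S|+|N|^2\big).
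\]
Since $|N(0)|\le4$, we get
\[
Z\le16h(|\vp'(0)|)+2\int_\bT\int_0^1h(|\vp'|)\big(|S|^2+|N|^4\big)(1-r)^3\,dr\,dm .
\]
The term with $S$ contributes $\lec h(f_I)s_I^2|I|$ on each box $T_I$. If $I$ is not steep, then $2|N|^4d^3\le\frac12|N|^2d$ on $T_I$. So the term with $N$ contributes at most $Z/2$ on all such boxes together, and this can be absorbed on the left. If $I$ is steep, that term contributes $\lec h(f_I)|I|$ by \eqref{e:koebe}. The steep arcs in $\Top$ are covered by the bound
\begin{equation}\label{e:top}
\sum_{Q\in\Top}h(f_Q)|Q|\le h(f_\bT)+\ve^{-2}\sum_{I\in\cD}h(f_I)s_I^2|I| ,
\end{equation}
and every other steep arc belongs to some $\Steep(Q)$.
\end{proof}

\begin{lemma}\label{l:chain}
Let $Q\in\Top$ and $I\in\Steep(Q)$. Let $Q=I_0\supset I_1\supset\dots\supset I_k=I$ be the dyadic arcs between $Q$ and $I$, and write $a_j=a_{I_j}$ and $s_j=s_{I_j}$.
\begin{enumerate}
\item The arcs $I_1,\dots,I_k$ all belong to $\Steep(Q)$.
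\item For $0\le i\le j\le k$, we have $e^{-\ve(j-i)}a_i\lec a_j\lec e^{\ve(j-i)}a_i$.
\item For $0\le i\le k$, we have $a_k\lec a_i+\sum_{i<j\le k}a_js_j$.
\item At most $24$ arcs of $\Steep(Q)$ have length $|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the meromorphic functions
\[
u=-2/N,\qquad c=u\sqrt{\vp'} .
\]
For a M\"obius map with a finite pole, $z-u(z)$ is that pole and $c$ is the residue of $\sqrt{\vp'}$. In general, $N'=S+\frac12N^2$ gives
\begin{equation}\label{e:riccati}
u'=1+\tfrac12Su^2,\qquad c'=\tfrac12Su\,c .
\end{equation}
Since $\ve\le10^{-6}$,
\begin{equation}\label{e:u'}
|u'-1|\le10^{-2}\quad\text{wherever }|S|\le\ve d^{-2}\text{ and }|u|\le100d .
\end{equation}
The bound $|S|\le\ve d^{-2}$ holds on $T^*_{I_j}$ for $1\le j\le k$.

As $I$ is steep, there is $z=r\zeta\in T_I$ with $|u(z)|\le4d(z)$. Let $\gamma$ be the radial segment from $z$ to $(1-|I_1|)\zeta$. It is contained in $T_{I_1}\cup\dots\cup T_{I_k}$ and meets each of these boxes. Move a point $\xi$ along $\gamma$, starting from $z$. As long as $|u|\le100d$, \eqref{e:u'} gives
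\[
|u(\xi)|\le4d(z)+2|\xi-z|\le4d(\xi).
\]
By continuity this holds on all of $\gamma$. Together with \eqref{e:koebe}, we obtain
\begin{equation}\label{e:u}
d/3\le|u|\le4d\quad\text{on }\gamma .
\end{equation}
This proves (1).

By \eqref{e:u}, $|c|\sim a_j$ on $\gamma\cap T_{I_j}$. This segment has length at most $|I_j|/2$, so \eqref{e:riccati} gives
\[
\int_{\gamma\cap T_{I_j}}\Big|\frac{c'}c\Big|\,|d\xi|\le s_j<\ve,
\qquad\int_{\gamma\cap T_{I_j}}|c'|\,|d\xi|\lec a_js_j
\]
for $1\le j\le k$. Since $a_i\sim a_{i+1}$, the first estimate implies (2) and the second implies (3).

For (4), let $I'\in\Steep(Q)$ have length $|I|$, and let $z'=r'\zeta'$ and $\gamma'$ be its point and segment. Let $J$ be the smallest of $I_1,\dots,I_k$ with $I'\subseteq3J$. It exists because $Q\subseteq3I_1$. It suffices to show that $|J|\le8|I|$, since then $I'$ lies in an arc of length at most $24|I|$ determined by $I$.

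We may assume $J\ne I$. By minimality, $I'$ is disjoint from the triple of the child of $J$ that contains $I$. So the angle between $\zeta$ and $\zeta'$ is at least $\pi|J|$. As $r,r'\ge1/2$, this gives $|z-z'|\ge|J|$.

Join $(1-|J|)\zeta\in\gamma$ to $(1-|J|)\zeta'\in\gamma'$ by an arc of the circle $\{d=|J|\}$ that lies in $T_J^*$ and has length at most $4\pi|J|$. The continuity argument above gives $|u|\le(4+8\pi)d$ on this arc. Adding pieces of $\gamma$ and $\gamma'$, we get a path from $z$ to $z'$ of length at most $15|J|$ on which $|u'-1|\le10^{-2}$. Thus
\[
|J|\le|z-z'|\le|u(z)|+|u(z')|+0.15|J|\le8|I|+0.15|J| .
\]
Since $|J|/|I|$ is a power of two, $|J|\le8|I|$.
\end{proof}

These lemmas already settle the exponents below $1/2$.

\begin{corollary}\label{c:sub}
For $0<q<1/2$,
\begin{equation}\label{e:sub}
\int_\bT|\vp'|^q\,dm\lec_qf_\bT^q+\sum_{I\in\cD}f_I^qs_I^2|I| .
\end{equation}
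Hence $\|\vp'\|_{H^q}^q\lec_q\cA_q(\vp)$ for every conformal map of $\bD$.
\end{corollary}

\begin{proof}
Take $h(t)=t^q$ and $\ve=\min\{10^{-6},(1-2q)/4\}$. If $I\in\Steep(Q)$ and $|I|=2^{-k}|Q|$, then Lemma \ref{l:chain}(2) gives
\[
f_I^q|I|=a_I^{2q}|I|^{1-2q}\lec\big(e^{\ve}2^{-(1-2q)}\big)^kf_Q^q|Q| .
\]
The number in parentheses is less than one. By Lemma \ref{l:chain}(4), the sum over $I\in\Steep(Q)$ is $\lec_qf_Q^q|Q|$. Now \eqref{e:sub} follows from Lemma \ref{l:weighted} and \eqref{e:top}. The last assertion follows from \eqref{e:sI} and \eqref{e:dilate}.
\end{proof}

\section{Proof of Theorems \ref{t:weak} and \ref{t:test}(1), Part II}\label{s:II}

Let $\vp$ and $\eta$ be as in Theorem \ref{t:test}(1), and assume \eqref{e:smooth}. Fix $\ve=10^{-6}$ and set $B=1+\Sigma_\eta(\vp)$. For $Q\in\Top$, let
\[
a^*(Q)=\max\{a_I:I\in\Steep(Q)\},
\]
with $a^*(Q)=0$ if $\Steep(Q)$ is empty. This is the largest residue seen in $\Tree(Q)$. The main step is the following packing estimate.

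\begin{lemma}\label{l:res}
We have $\sum_{Q\in\Top}a^*(Q)\lec B$.
\end{lemma}

Since $\eta$ is nondecreasing, \eqref{e:sI} gives
\begin{equation}\label{e:hyp}
\sum_{I\in\cD}a_I\,\eta(f_I)\,s_I^2\lec B,
\end{equation}
and the hypothesis on $\eta$ gives
\begin{equation}\label{e:eta}
\sum_{n\ge1}\frac1{\eta(e^n)}\le1 .
\end{equation}
Call $I$ {\it high} if $f_I\ge e$, and {\it low} otherwise. By \eqref{e:eta}, $\eta(f_I)\ge1$ for high arcs. For low arcs \eqref{e:hyp} says little, so we treat them first.

\subsection{The low arcs}

\begin{lemma}\label{l:low}
We have
\[
Y:=\sum_{I\text{ low}}f_I^{1/4}(n_I^2+s_I^2)|I|\lec B .
\]
\end{lemma}

\begin{proof}
Let $H=\int_\bT|\vp'|^{1/4}dm$ and $v=\log(1+|\vp'|^{1/4})$. Then
\[
\Delta v=\frac{|\vp'|^{1/4}|N|^2}{16\,(1+|\vp'|^{1/4})^2}.
\]
This is nonnegative, and it is $\gec f_I^{1/4}|N|^2$ on $U_I$ when $I$ is low. By \eqref{e:nI}, \eqref{e:green} and Jensen's inequality,
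\[
Y\lec\int_\bT v\,dm\le\log(1+H)\le\sqrt H<\infty .
\]
For high arcs, $f_I^{1/4}|I|\le a_I\eta(f_I)$. Since $f_\bT\le1$, \eqref{e:sub} and \eqref{e:hyp} give $H\lec B+Y$. Thus $Y^2\lec B+Y$, and the lemma follows because $B\ge1$.
\end{proof}

Low arcs satisfy $a_I\lec f_I^{1/4}|I|$, and steep arcs satisfy $n_I\ge1/2$. So Lemma \ref{l:low}, \eqref{e:hyp}, and \eqref{e:top} with $h(t)=\sqrt t$ give
\begin{equation}\label{e:sums}
\sum_{I\in\cD}a_Is_I^2+\sum_{Q\in\Top}a_Q+\sum_{I\text{ low and steep}}a_I\lec B .
\end{equation}

\subsection{Proof of Lemma \ref{l:res}}

Fix $Q\in\Top$ with $\Steep(Q)\neq\emptyset$, and choose $I\in\Steep(Q)$ with $a_I=a^*(Q)$. We use the notation of Lemma \ref{l:chain} and write $f_j=f_{I_j}$. Let $i$ be the largest index for which $I_i$ is low, or $i=0$ if there is none. By Lemma \ref{l:chain}(1), the arc $J_Q:=I_i$ is either $Q$ or a low steep arc in $\Tree(Q)$.

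By Lemma \ref{l:chain}(2), for $l\le j$,
\[
f_j=\frac{a_j^2}{|I_j|^2}\gec(4e^{-2\ve})^{j-l}f_l\ge3^{j-l}f_l .
\]
Hence each interval $[e^n,e^{n+1})$ contains $f_j$ for only boundedly many $j$. Since $f_j\ge e$ for $j>i$, \eqref{e:eta} implies
\[
\sum_{i<j\le k}\frac1{\eta(f_j)}\lec1 .
\]
Moreover, $a_j\le a^*(Q)$ for $j\ge1$. By Lemma \ref{l:chain}(3) and the Cauchy--Schwarz inequality,
\[
a^*(Q)\lec a_i+\sum_{i<j\le k}a_js_j\lec a_i+a^*(Q)^{1/2}\Big(\sum_{i<j\le k}a_j\eta(f_j)s_j^2\Big)^{1/2}.
\]
It follows that
\[
a^*(Q)\lec a_{J_Q}+\sum_{J\in\Tree(Q)}a_J\,\eta(f_J)\,s_J^2 .
\]
The trees are disjoint, so summing over $Q$ and using \eqref{e:hyp} and \eqref{e:sums} proves the lemma.\qed

\subsection{The weak-type estimate}

Given $\lambda>0$, let
\[
h(t)=\min\{t/\lambda,\ (t/\lambda)^{1/4}\}.
\]
This function is $\frac14$-admissible, and $h(t)\le(t/\lambda)^{1/2}$. By \eqref{e:sums},
\[
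h(f_\bT)+\sum_{I\in\cD}h(f_I)s_I^2|I|\lec B\lambda^{-1/2}.
\]
If $I\in\Steep(Q)$ and $|I|=2^{-n}$, then $f_I\le(2^na^*(Q))^2$. Put $x_n=2^na^*(Q)\lambda^{-1/2}$. By Lemma \ref{l:chain}(4),
\[
\sum_{I\in\Steep(Q)}h(f_I)|I|\le\frac{24\,a^*(Q)}{\lambda^{1/2}}\sum_{n\ge0}\min\{x_n,x_n^{-1/2}\}\lec\frac{a^*(Q)}{\lambda^{1/2}} .
\]
Lemmas \ref{l:weighted} and \ref{l:res} now give
\[
|\{M\vp'>\lambda\}|\le\int_\bT h(M\vp')\,dm\lec B\lambda^{-1/2}.
\]
This proves Theorem \ref{t:test}(1), and with it Theorem \ref{t:weak}.\qed

\subsection{Proof of Corollary \ref{c:hm}}

We no longer assume \eqref{e:smooth}. Let $\lambda=C^2\cA_1(\vp)/\tau^2$, with $C$ from Theorem \ref{t:weak}. The closed set $F=\{M\vp'\le\lambda\}$ has $|F|\ge1-\tau$. Let $D=\bigcup_{\zeta\in F}\Gamma(\zeta)$. In polar coordinates, $\partial D$ is the graph of a function with values in $[1/2,1]$ and an absolute Lipschitz constant. Since $|\vp'|\le\lambda$ in $D$, the map $\vp|_D$ extends continuously to $\overline D$. For $r<1$, the length of $\vp(r\partial D)$ is at most a constant times
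\[
\int_\bT\min\{M\vp',\lambda\}\,dm\lec\int_0^\lambda\Big(\frac{\cA_1(\vp)}t\Big)^{1/2}dt\lec\frac{\cA_1(\vp)}\tau .
\]
Letting $r\to1$, we get the same bound for $\gamma=\vp(\partial D)$. This curve contains the radial limit of $\vp$ at every point of $F$, so $\omega(\gamma\cap\partial\Omega)\ge|F|$.\qed

\section{Proof of Theorem \ref{t:test}(2)}\label{s:ex}

The example has a single pole whose residue drifts slowly to infinity. For $k\ge0$, let
\[
\eta_k=\eta(8^k),\qquad\sigma_k=\sum_{j=0}^k\frac1{\eta_j},\qquad x_k=\frac1{\eta_k\sigma_k}\le1 .
\]
By hypothesis $\sigma_k\to\infty$, so the Abel--Dini theorem gives
\begin{equation}\label{e:xk}
\sum_kx_k=\infty,\qquad\sum_k\eta_kx_k^2<\infty .
\end{equation}
For $\re v>0$, define
\[
G(v)=1+\sum_{k\ge0}x_k\frac v{v+2^k}.
\]
The real part of $v/(v+2^k)$ is positive, and it is at least $1/2$ when $|v|\ge2^k$. Hence $\re G\ge1$, and $\re G(v)\to\infty$ as $|v|\to\infty$. A primitive $F$ of $G$ is univalent, because its derivative has positive real part on a convex domain. Let
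\[
\vp(z)=F(v),\qquad v=\frac1{1-z}.
\]
Then $\vp$ is conformal in $\bD$ and analytic across $\bT\setminus\{1\}$, with
\[
\vp'=v^2G(v),\qquad S\vp=v^4\Big(\frac{G''}G-\frac32\Big(\frac{G'}G\Big)^2\Big).
\]
In particular, $|1-\zeta|^2|\vp'(\zeta)|\to\infty$ as $\zeta\to1$ in $\bT$. This gives the limit in Theorem \ref{t:test}(2).

It remains to bound $\Sigma_\eta(\vp)$. The disk is covered by the sets $D_n=\{z\in\bD:2^{n-1}\le|v|\le2^n\}$, $n\ge0$. Since $|v+2^k|\ge\max\{|v|,2^k\}$, on $D_n$ we have $1\le|G|\le n+3$ and
\[
|vG'|+|v^2G''|\lec y_n:=\sum_k2^{-|n-k|}x_k\le3 .
\]
Thus $|\vp'|\le8^{n+1}$ and $|S\vp|\lec4^ny_n/|G|$ on $D_n$. Also $d\lec2^{-n}$ there, and $\Area(D_n)\lec4^{-n}$. So $D_n$ contributes $\lec\eta_{n+1}y_n^2$ to $\Sigma_\eta(\vp)$. The monotonicity assumptions on $\eta$ give $\eta_{n+1}\lec8^{|n-k|/2}\eta_k$, whence
\[
\sqrt{\eta_{n+1}}\,y_n\lec\sum_k2^{-|n-k|/4}\sqrt{\eta_k}\,x_k .
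\]
By Young's inequality and \eqref{e:xk}, $\sum_n\eta_{n+1}y_n^2<\infty$.\qed

\section{Proof of Theorem \ref{t:id}}\label{s:id}

In this section $\Omega$ is bounded. We work in the variable $w\in\Omega$, with $\partial=\partial/\partial w$. By \eqref{e:dist}, each $\Omega_t$ with $t>0$ is relatively compact in $\Omega$.

\subsection{The conformal radius}

Let $\psi=\vp^{-1}$ and $\kappa=-\frac12S\psi$. The functions $y_1=(\psi')^{-1/2}$ and $y_2=\psi y_1$ solve $y''=\kappa y$ and have Wronskian $1$. Moreover, $R=|y_1|^2-|y_2|^2$. Setting $P=\partial R$ and $\rho=|P|^2$, we obtain the classical equations
\begin{equation}\label{e:R}
\partial P=\kappa R,\qquad\dbar P=\frac{\rho-1}R,\qquad\partial\dbar\log R=-\frac1{R^2}.
\end{equation}
At $w=\vp(z)$, this $\rho$ agrees with the one in Theorem \ref{t:id}, and $\kappa(w)\vp'(z)^2=\frac12S\vp(z)$. Therefore \eqref{e:koebe} and a change of variables give
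\begin{equation}\label{e:bounds}
\rho\le4,\qquad R^2|\kappa|\le3,\qquad\Sigma(\Omega)=4\int_\Omega R^3|\kappa|^2dA .
\end{equation}
In the same way, \eqref{e:id} is equivalent to
\begin{equation}\label{e:id2}
\ell(\Omega)=2\pi\,\Pi(\Omega)+2\int_\Omega W(\rho)R^3|\kappa|^2\,dA .
\end{equation}

Since $W$ is unbounded near $0$, we first check that $\rho$ is rarely small.

\begin{lemma}\label{l:small}
There is $c_0>0$ with the following property. If $K$ is an axis-parallel square with center $w_0\in\Omega$ and side at most $c_0R(w_0)$, then
\[
\Area\{w\in K:\rho(w)\le\delta\}\lec\sqrt\delta\,R(w_0)^2\quad\text{for }0<\delta\le1/2 .
\]
In particular, $\rho>0$ almost everywhere.
\end{lemma}

\begin{proof}
Rescale so that $R(w_0)=1$. Since $|\nabla R|=2\sqrt\rho\le4$, we have $1/2\le R\le3/2$ on $B(w_0,1/8)\subseteq\Omega$. By \eqref{e:R}, \eqref{e:bounds} and the Cauchy estimate for $\kappa'$, the third derivatives of $R$ are bounded by an absolute constant on $B(w_0,1/16)$.

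Suppose $\rho\le1/2$ at some point of $K$. At that point $\Delta R=4(\rho-1)/R\le-4/3$, so one of the pure second derivatives, say $R_{xx}$, is at most $-2/3$. If $c_0$ is small, then $R_{xx}\le-1/2$ throughout $K$. Each horizontal segment in $K$ then meets $\{|R_x|\le2\sqrt\delta\}$ in length at most $8\sqrt\delta$.
\end{proof}

\subsection{A divergence identity}

Let
\[
\alpha(\rho)=\int_0^1\frac{x\,dx}{1-x+x\rho}=\frac{\rho-1-\log\rho}{(\rho-1)^2}.
\]
Differentiating under the integral sign gives
\begin{equation}\label{e:ode}
2\alpha+(\rho-1)\alpha'=\int_0^1\frac{d}{dx}\Big(\frac{x^2}{1-x+x\rho}\Big)dx=\frac1\rho,\qquad(\rho\alpha)'=W .
\end{equation}
Both $\alpha$ and $W$ are positive and decreasing, and both are $\lec1+\log^+(1/\rho)$. The denominator $1-x+x\rho$ is at least $x\rho$, and also at least $2\sqrt{x(1-x)\rho}$. Hence
\begin{equation}\label{e:alpha}
\rho\,\alpha(\rho)\le\min\{1,\sqrt\rho\}.
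\end{equation}
On $\{\rho>0\}$, define
\[
X=\alpha(\rho)R^2\kappa\bar P,\qquad\Theta=\kappa R\,\bar P^2/\rho .
\]
Then $|X|\le R^2|\kappa|$ and $|\Theta|=R|\kappa|$, so both are bounded on compact subsets of $\Omega$.

\begin{lemma}\label{l:div}
If $g\ge0$ is Lipschitz with compact support in $\Omega$, then
\[
\int_\Omega g\,W(\rho)R^3|\kappa|^2\,dA=-\int_\Omega g\,\Theta\,dA-\int_\Omega X\,\dbar g\,dA .
\]
\end{lemma}

\begin{proof}
By \eqref{e:R}, we have $\dbar R=\bar P$, $\dbar\bar P=\bar\kappa R$ and
\[
\dbar\rho=\frac{\rho-1}R\,\bar P+\bar\kappa RP .
\]
Since $\kappa$ is holomorphic, \eqref{e:ode} shows that on $\{\rho>0\}$,
\begin{align*}
\dbar X&=\big(2\alpha+(\rho-1)\alpha'\big)\kappa R\bar P^2+(\alpha+\rho\alpha')R^3|\kappa|^2\\
&=\Theta+W(\rho)R^3|\kappa|^2 .
\end{align*}

To pass across the critical points of $R$, let $X_\delta=\alpha(\max\{\rho,\delta\})R^2\kappa\bar P$. This function is locally Lipschitz, so $\int g\,\dbar X_\delta\,dA=-\int X_\delta\,\dbar g\,dA$. It equals $X$ on $\{\rho>\delta\}$, and $|X_\delta|\le|X|$. Almost everywhere on $\{\rho\le\delta\}$,
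\[
\dbar X_\delta=\alpha(\delta)\big(2\kappa R\bar P^2+R^3|\kappa|^2\big).
\]
By Lemma \ref{l:small}, the integral of $g\,\dbar X_\delta$ over this set is $O(\sqrt\delta\log\frac1\delta)$. Now let $\delta\to0$, using monotone convergence for the term with $W$ and dominated convergence for the others.
\end{proof}

\subsection{Level curves}

For $t>0$, set
\[
L(t)=t\int_{\Omega_t}\frac\rho{R^2}\,dA,\qquad E(t)=t\re\int_{\Omega_t}\alpha(\rho)\,\kappa\,\bar P^2\,dA .
\]
The next lemma is a truncated form of \eqref{e:id2}.

\begin{lemma}\label{l:trunc}
For $t>0$,
\begin{multline}\label{e:trunc}
2\pi\int_t^\infty\Big(1-\frac tx\Big)b(x)\,dx+2\int_{\Omega_t}\Big(1-\frac tR\Big)W(\rho)R^3|\kappa|^2\,dA\\
=2L(t)-2E(t).
\end{multline}
\end{lemma}

\begin{proof}
The function $\log R$ is superharmonic and $\Omega$ is simply connected. By the minimum principle, every component of $\Omega_x$ is simply connected. By Sard's theorem, almost every $x>0$ is a regular value of $R$. For such $x$, the set $\partial\Omega_x$ consists of $b(x)$ smooth Jordan curves, each of total curvature $2\pi$. Their curvature is $-R_{\tau\tau}/|\nabla R|$, where $R_{\tau\tau}$ is the Hessian of $R$ evaluated on the unit tangent $\tau=i\bar P/|P|$. By \eqref{e:R},
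\[
R_{\tau\tau}=2\dbar P+2\re(\tau^2\partial P)=2\dbar P-2\re\Theta .
\]
Let $g=\max\{1-t/R,0\}$. Since $\rho>0$ almost everywhere, the coarea formula gives
\[
2\pi\int_t^\infty\Big(1-\frac tx\Big)b(x)\,dx=-2\int_\Omega g\,\dbar P\,dA+2\re\int_\Omega g\,\Theta\,dA .
\]
We have $\dbar g=tR^{-2}\bar P$ on $\Omega_t$, and $\dbar g=0$ almost everywhere else. Integrating by parts, the first term on the right is $2L(t)$. By Lemma \ref{l:div}, the second is $-2\int gW(\rho)R^3|\kappa|^2dA-2E(t)$.
\end{proof}

We next recover the length from $L$. A similar formula, with the hyperbolic area of $\Omega_t$ in place of $L(t)/t$, appears in \cite{Kul22}.

\begin{lemma}\label{l:L}
As $t$ decreases to $0$, $2L(t)$ increases to $\ell(\Omega)$.
\end{lemma}

\begin{proof}
Note that $\rho/R^2=|\partial\log R|^2$. Integrating by parts and using \eqref{e:R},
\[
L(t)=t\int_\Omega\log^+\frac Rt\ \frac{dA}{R^2}=t\int_\bD\log^+\frac{|\vp'|(1-|z|^2)}t\ \frac{dA}{(1-|z|^2)^2}.
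\]
Let $\Lambda(r,x)=\int_\bT\log^+(x|\vp'(r\zeta)|)\,dm(\zeta)$, which is nondecreasing in $r$ by subharmonicity. The substitution $1-|z|^2=tx$ gives
\[
L(t)=\pi\int_0^{1/t}\Lambda\big(\sqrt{1-tx},\,x\big)\frac{dx}{x^2}.
\]
This increases as $t$ decreases. Using monotone convergence twice, and the formula $\int_0^\infty\log^+(ax)\,x^{-2}dx=a$, we get
\[
\lim_{t\to0}2L(t)=2\pi\lim_{r\to1}\int_0^\infty\Lambda(r,x)\frac{dx}{x^2}=2\pi\lim_{r\to1}\int_\bT|\vp'(r\zeta)|\,dm=\ell(\Omega).\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

As $t\to0$, the left side of \eqref{e:trunc} increases to the right side of \eqref{e:id2}. It remains to control $E(t)$.

{\bf Case 1:} $\Sigma(\Omega)<\infty$. By \eqref{e:alpha} and the Cauchy--Schwarz inequality,
\[
|E(t)|\le t\int_{\Omega_t}\sqrt\rho\,|\kappa|\,dA\le L(t)^{1/2}\Big(\int_{\Omega_t}\frac tR\,R^3|\kappa|^2\,dA\Big)^{1/2}.
\]
The last integral tends to zero by dominated convergence. Hence $2L(t)-2E(t)\to\ell(\Omega)$, whether or not $\ell(\Omega)$ is finite. This proves \eqref{e:id2}.

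{\bf Case 2:} $\Sigma(\Omega)=\infty$. Since $W(\rho)\ge W(4)>0$, the right side of \eqref{e:id2} is infinite. On the other hand, $\log(eR/t)\geq1$ on $\Omega_t$. So \eqref{e:alpha}, \eqref{e:bounds} and the first formula in the proof of Lemma \ref{l:L} give
\[
|E(t)|\le3t\int_{\Omega_t}\frac{dA}{R^2}\le3e\,L(t/e).
\]
Thus the right side of \eqref{e:trunc} is at most $(1+3e)\ell(\Omega)$ for every $t$. This forces $\ell(\Omega)=\infty$, and Theorem \ref{t:id} follows.\qed

\subsection{Proof of Corollary \ref{c:two}}

We claim that for every bounded simply connected $\Omega$,
\begin{equation}\label{e:comp}
\tfrac1{58}\,\Sigma(\Omega)\le2\int_\Omega W(\rho)R^3|\kappa|^2\,dA\lec\Sigma(\Omega).
\end{equation}
The first inequality follows from \eqref{e:bounds}, since $W(4)=(5\log4-6)/27>1/29$.

For the second, tile $\Omega$ by Whitney squares $K$ whose sides are a small fixed multiple of $R$, up to bounded factors. We choose the multiple so that Lemma \ref{l:small} applies and the doubles $2K$ lie in $\Omega$ with bounded overlap, with $R$ comparable to the side of $K$ on $2K$. Since $W(\rho)\lec1+\log^+(1/\rho)$, Lemma \ref{l:small} gives $\int_KW(\rho)\,dA\lec\Area(K)$. As $\kappa$ is holomorphic,
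\[
\int_KW(\rho)R^3|\kappa|^2dA\lec\Area(K)\sup_KR^3|\kappa|^2\lec\int_{2K}R^3|\kappa|^2dA .
\]
Summing over $K$ proves \eqref{e:comp}.

A domain with $\ell(\Omega)<\infty$ is bounded, so the first two assertions of the corollary follow from \eqref{e:id2} and \eqref{e:comp}. For the last, apply the first to the domains $\vp(r\bD)$, and observe that
\[
\Sigma(\vp(r\bD))=\int_{|z|<r}|\vp'|\,|S\vp|^2\Big(r-\frac{|z|^2}r\Big)^3dA
\]
increases to $\Sigma(\Omega)$ as $r\to1$.\qed

\end{document}
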